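\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pCT}{\textsc{\#Triangulations}}
\newcommand{\pGT}{\textsc{Grid Tiling}}
\newcommand{\pCL}{\textsc{Clique}}

\title{A Square-Root Algorithm and Hardness for\\ Counting Triangulations of Polygons with Few Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting the triangulations of a polygon is a basic problem in computational geometry, and for simple polygons a textbook dynamic program solves it. Eppstein [Discrete Comput.\ Geom., 2020] proved that the problem is \#P-complete when holes are allowed. He observed that $O(n^{h+3})$ time suffices for $n$ vertices and $h$ holes, and asked whether $h$ has to appear in the exponent.

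We answer this question. We give an algorithm that runs in $n^{O(\sqrt h)}$ time and polynomial space. We also prove that the problem is $\#W[1]$-hard with parameter $h$, and that even a very rough approximation is $W[1]$-hard. An algorithm with running time $f(h)n^{o(\sqrt h)}$ would find $k$-cliques in $N$-vertex graphs in $f'(k)N^{o(k)}$ time.
\end{abstract}

\section{Introduction}

In the \pCT{} problem, the input is a polygon with $n$ vertices and $h$ holes. A \emph{diagonal} is a segment between two vertices that runs through the interior of the polygon, and a \emph{triangulation} is a maximal set of non-crossing diagonals. The task is to compute the number of triangulations. Its closest relatives are sampling a random triangulation and finding one of minimum weight.

\paragraph{Simple Polygons}
If $h=0$, every diagonal cuts the polygon into two independent parts. Gilbert~\cite{Gilbert} and Klincsek~\cite{Klincsek} used this to find a minimum-weight triangulation in $O(n^3)$ time. The same recurrence counts and samples triangulations~\cite{EpsteinSack}.

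\paragraph{Point Sets}
At the other extreme, a planar point set is a convex polygon whose holes are single points. Here minimum-weight triangulation is NP-hard~\cite{MulzerRote}, but fixed-parameter tractable in the number of inner points~\cite{HoffmannOkamoto,KnauerSpillner}. Optimization and counting take polynomial time if the number of convex layers is fixed~\cite{AnagnostouCorneil,ABCR}. For general point sets, Alvarez and Seidel~\cite{AlvarezSeidel} count triangulations in $O(n^22^n)$ time. Marx and Miltzow~\cite{MarxMiltzow} improved this to $n^{O(\sqrt n)}$, using a dynamic program with a table of superpolynomial size.

\paragraph{Polygons with Few Holes}
Eppstein~\cite{Eppstein} proved that \pCT{} is \#P-complete. He also noted that one can guess one diagonal per hole, cut the polygon open along these diagonals, and run the algorithm for simple polygons. This takes $O(n^{h+3})$ time. He asked whether the exponent must depend on $h$, or whether the problem is fixed-parameter tractable~\cite[Section~5]{Eppstein}. To our knowledge, neither an exponent $o(h)$ nor a parameterized lower bound was known. The results on point sets do not decide the question, because a single hole may have $\Omega(n)$ vertices.

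\subsection{Our Results}

Our first result replaces $h$ by $\sqrt h$ in the exponent.

\begin{theorem}\label{thm:upper}
The triangulations of a polygon with $n$ vertices and $h\ge1$ holes can be counted in $n^{O(\sqrt h)}$ time and polynomial space. Given weights on the diagonals, a triangulation of minimum weight can be found within the same bounds.\footnote{For the second statement, adding or comparing weights is a unit-cost operation.}
\end{theorem}

The holes may be arbitrary connected plane straight-line graphs, including single points. In particular, the triangulations of a point set can be counted in $n^{O(\sqrt n)}$ time, as in~\cite{MarxMiltzow}, but now in polynomial space. We have not optimized the constant in the exponent.

Our second result shows that $h$ cannot be removed from the exponent unless $\mathrm{FPT}=\#W[1]$.

\begin{theorem}\label{thm:lower}
With the number $h$ of holes as the parameter, the following hold.
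\begin{enumerate}[(i)]
\item \pCT{} is $\#W[1]$-hard under Turing reductions.
\item For every fixed $\gamma>0$, approximating the number of triangulations within a factor $2^{n^{1-\gamma}}$ is $W[1]$-hard.
\item If either task can be solved in $f(h)n^{o(\sqrt h)}$ time for a computable $f$, then $k$-\pCL{} on $N$-vertex graphs can be solved in $f'(k)N^{o(k)}$ time for a computable $f'$.
\end{enumerate}
\end{theorem}

Statements like (iii) have usually been phrased in terms of the Exponential Time Hypothesis. A refutation of that hypothesis has been announced~\cite{OpenAI}, and we do not use it.

\subsection{Our Techniques}

Both proofs adapt ideas that Kisfaludi-Bak, Nederlof and van Leeuwen~\cite{KNvL} developed for \textsc{Planar Steiner Tree} with terminals on $k$ faces. Holes take the place of their terminal faces.

\paragraph{Our Algorithm}
The key idea of~\cite{KNvL} is to look for a separator in the union of the unknown solution and the terminal faces. This graph has separators of size $O(\sqrt k)$ however long the faces are, so one can guess a separator and recurse. Likewise, the union of a triangulation and the holes can be cut along $O(\sqrt h)$ diagonals into pieces with about $h/2$ holes or fewer. This suffices for optimization.

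For counting, each triangulation must be assigned exactly one separator, and the subproblems must jointly verify that the guessed separator is the assigned one. Following Marx and Miltzow~\cite{MarxMiltzow}, we use distance layers and a sparse residue class of layers, a device that goes back to Baker~\cite{Baker}. From the layers we build a canonical spanning tree on the holes whose fundamental cycles all have length $O(\sqrt h)$. We then separate along fundamental cycles, as Lipton and Tarjan do~\cite{LiptonTarjan}. Inclusion--exclusion and interpolation turn the verification into local weights that are passed down the recursion. No large table is needed.

\paragraph{Our Lower Bound}
The flower gadget of~\cite{KNvL} stores a number in a single face: two trees share the terminals of the face, and they can divide them in many ways at equal cost. Our \emph{selector} does the same with a single hole. Two families of segments compete for one side of the hole, and a largest non-crossing subfamily can switch from one family to the other anywhere. Further segments can reach the hole only at the switch, and they compare its position with the positions chosen at other holes.

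To pass from segments to triangulations we use the idea behind Eppstein's reduction~\cite{Eppstein}. Each segment becomes a thin tube with a concave chain at each end, and the largest non-crossing families determine the leading digit of the count. In our construction, different solutions contribute different amounts to that digit. We equalize these amounts modulo small primes with a second gadget, the \emph{tuner}.

\paragraph{Organization}
Section~\ref{sec:prel} fixes notation. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prel}

We write $[m]=\{1,\dots,m\}$, and refer to~\cite{Cygan} for parameterized complexity.

Let $\Gamma$ be a plane straight-line graph with $n$ vertices, some of which may be isolated. A \emph{domain} $\Omega$ is a bounded face of $\Gamma$, viewed as an open set. Its \emph{components} $K_0,\dots,K_h$ are the connected components of $\Gamma$ that meet its boundary. The component $K_0$ contains the outer boundary, and the others are the \emph{holes}. The interior of a polygon with $h$ holes is such a domain.

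A \emph{diagonal} is an open segment in $\Omega$ whose ends are vertices. A set $D$ of diagonals is \emph{non-crossing} if its members are pairwise disjoint. Its \emph{cells} are the faces of $\Gamma\cup D$ contained in $\Omega$, and each cell is again a domain. An \emph{empty triangle} is an open triangle in $\Omega$ whose sides are diagonals or edges of $\Gamma$. A \emph{triangulation} is a maximal non-crossing set of diagonals, and its cells are empty triangles. We write $\tr(\Omega)$ for the number of triangulations.

For each domain we fix a linear order on its diagonals and a point $o\in\Omega$ that lies on no diagonal.

\paragraph{The Graph of Components}
For a non-crossing set $D$, let $G(D)$ be the multigraph on $\{K_0,\dots,K_h\}$ in which each diagonal of $D$ joins the components containing its ends. Loops are allowed. View $\Omega$ as a subset of the sphere and shrink each connected component of its complement to a point. This gives a crossing-free drawing of $G(D)$ on a sphere, whose faces are the cells of $D$. A component that is not incident with $D$ meets the boundary of exactly one cell. We say that it lies \emph{inside} that cell.

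For a triangulation $T$, the faces of $G(T)$ are discs, so $G(T)$ is connected. We use two standard facts about connected plane multigraphs (see~\cite[Chapter~4]{Diestel}).
\begin{enumerate}[(F1)]
\item Every cycle of $G(T)$ is a sum modulo $2$ of face boundaries.
\item Let $Z$ be a spanning tree of $G(T)$. The diagonals of $T\setminus Z$ link the triangles of $T$ into a tree, the \emph{dual tree}. For $e\in T\setminus Z$, let $C_e$ be the cycle in $Z+e$. Deleting $e$ from the dual tree separates the triangles in one cell of $C_e$ from those in the other.
\end{enumerate}

\section{Algorithm for \pCT{} with few holes}\label{sec:upper}

The recursion solves a more general problem, in which components carry colors.

\begin{definition}[Colored instance]
A \emph{colored instance} consists of a domain, a finite set $\Sigma_K$ of colors and a function $u_K\colon\Sigma_K\to\mathbb Z$ for each component $K$, and integer weights $w(\Delta,\chi)$. Here $\Delta$ is an empty triangle, $\chi$ assigns a color in $\Sigma_K$ to each $K$, and $w(\Delta,\chi)$ depends only on $\Delta$ and the colors of the components containing its corners. The \emph{value} of the instance is
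\[
\sum_T\ \sum_\chi\ \prod_K u_K(\chi(K))\prod_{\Delta\text{ cell of }T}w(\Delta,\chi),
\]
where $T$ ranges over all triangulations.
\end{definition}

With one color per component and all weights equal to $1$, the value is $\tr(\Omega)$. The weights are never tabulated. They will be computable in polynomial time from the recursion stack.

\begin{lemma}\label{lem:base}
If $h\le1$, the value can be computed in time polynomial in $n$ and the number of colors, and in polynomial space.
\end{lemma}
\begin{proof}
We enumerate the colorings, so let $\chi$ be fixed. First let $h=0$. Then each diagonal $e$ has two cells. For such a cell $R$, let $F(e,R)$ be the total weight of the triangulations of $R$. It is the sum, over the empty triangles $\Delta\subseteq R$ with side $e$, of $w(\Delta,\chi)$ times the $F$-values of the cells beyond the other diagonal sides of $\Delta$. These cells are smaller, so the $O(n^2)$ values can be computed in turn. The answer is the analogous sum over the empty triangles containing $o$.

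If $h=1$, every triangulation has a diagonal joining $K_0$ and $K_1$. As in~\cite{Eppstein}, we sum over the choices for the first such diagonal $e$, and give weight $0$ to triangles that have an earlier one as a side. The only cell of $\{e\}$ has no hole.
\end{proof}

From now on let $h\ge2$ and $s=\lceil\sqrt h\rceil\ge2$.

\paragraph{A Canonical Separator}
Fix a triangulation $T$. The \emph{level} $\lambda(K)$ of a component is its distance from $K_0$ in $G(T)$. Let $r\in\{0,\dots,s-1\}$ be the least number such that at most $s$ holes have level congruent to $r$ modulo $s$. It exists because $h\le s^2$. Let $X$ be the set of these holes, and let $S$ be the minimum spanning forest of $G(T)[X]$ with respect to the order on diagonals.

A \emph{block} is the vertex set of a tree of the forest $(X,S)$, or a single component outside $X$. Since $s\ge2$, all members of a block have the same level. The \emph{parent edge} of a block other than $\{K_0\}$ is the first diagonal of $T$ that joins it to a lower level. The parent edges and $S$ together form a spanning tree $Z$ of $G(T)$.

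\begin{lemma}\label{lem:stretch}
The ends of each edge of $G(T)$ are joined in $Z$ by a path with at most $3s$ edges.
\end{lemma}
\begin{proof}
Let $K,L$ be the ends. Let $i\le\min\{\lambda(K),\lambda(L)\}$ be the largest nonnegative integer that is $0$ or congruent to $r$ modulo $s$. Then $\lambda(K),\lambda(L)\le i+s$. From $K$, repeatedly move within the current block to its parent edge and follow that edge, until a component $K'$ of level $i$ is reached. Obtain $L'$ from $L$ in the same way. The two walks use at most $2s$ parent edges, and $|S|\le s$. So it suffices to show that $K'$ and $L'$ lie in the same block. This is clear if $i=0$.

Let $i>0$, let $B\subseteq X$ be the block of $K'$, and let $F$ be the set of diagonals of $T$ joining $B$ to level $i-1$. Consider a triangle with a side in $F$. The components of its corners are pairwise equal or adjacent. Hence they all have level $i-1$ or $i$, and those of level $i$ belong to $B$. So exactly two sides of the triangle are in $F$. By (F1), every closed walk traverses $F$ an even number of times.

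Now take a shortest path from $K_0$ to $K'$, continue through $K$ and $L$ to $L'$ within the levels at least $i$, and return to $K_0$ on a shortest path. If $L'\notin B$, this walk traverses $F$ exactly once. Hence $L'\in B$.
\end{proof}

The \emph{interior} of a non-crossing cycle of diagonals is its cell that does not contain $o$. The cycle is \emph{heavy} if more than $(h+1)/2$ components lie inside its interior. For a triangle $\Delta$ of $T$, let $Y$ be the minimal subtree of $Z$ that contains the components of its corners. By Lemma~\ref{lem:stretch}, $Y$ has at most $6s$ edges. A side of $\Delta$ belongs to $Z$ if and only if it belongs to $Y$. We call $\Delta$ \emph{central} if the following holds.
\begin{itemize}
\item[$(*)$] For each diagonal side $e\notin Y$ of $\Delta$, the cycle in $Y+e$ is heavy if and only if its interior contains $\Delta$.
\end{itemize}
This condition depends only on $\Delta$ and $Y$.

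\begin{lemma}\label{lem:central}
Exactly one triangle $\Delta$ of $T$ is central. Let $D$ consist of $S$, the tree $Y$ of this triangle, and its diagonal sides. Then $|D|\le7s+3$, and every cell of $D$ has at most $(h+1)/2$ holes.
\end{lemma}
\begin{proof}
Root the dual tree at the triangle containing $o$. By (F2), a component lies inside the interior of $C_e$ if and only if all triangles at that component are below $e$. Call $e$ heavy if $C_e$ is heavy. Then every edge above a heavy edge is heavy, and two edges with disjoint subtrees are not both heavy. So the heavy edges form a path starting at the root, possibly of length zero. Condition $(*)$ says that the edge above $\Delta$, if any, is heavy and that the edges to its children are not. This holds exactly for the last triangle of the path.

The bound on $|D|$ is immediate, and the cell $\Delta$ has no hole. Let $R$ be another cell of $D$. By (F2) there is a side $e\in T\setminus Z$ of $\Delta$ such that $R$ is contained in the cell $R'$ of $C_e$ that avoids $\Delta$. By $(*)$, at most $(h+1)/2$ components lie inside $R'$, whether or not $R'$ is the interior. One connected component of $\Gamma\cup D$ contains $C_e$. Every other one that meets the boundary of $R$ contains some $K_i$ that lies inside $R'$. Thus $R$ has at most $1+(h+1)/2$ components.
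\end{proof}

The \emph{signature} of $T$ is the tuple $(r,X,S,\Delta,Y)$, where $\Delta$ is central and each edge of $Y\setminus S$ is directed towards its end of lower level.

\paragraph{Verifying a Signature}
A \emph{candidate} is a tuple $(r,X,S,\Delta,Y)$ with the following properties, none of which refers to a triangulation:
\begin{itemize}
\item $0\le r<s$, $X$ is a set of at most $s$ holes, and $S$ is a set of diagonals forming a forest on $X$;
\item $\Delta$ is an empty triangle, and $Y$ is a set of at most $6s$ diagonals forming a minimal tree that connects the components of its corners, with the edges of $Y\setminus S$ directed;
\item the set $D$ consisting of $S$, $Y$ and the diagonal sides of $\Delta$ is non-crossing, each of its cells has at most $(h+1)/2$ holes, and $(*)$ holds.
\end{itemize}
Every signature is a candidate, and the $n^{O(s)}$ candidates can be enumerated in polynomial space. The blocks of a candidate are defined from $X$ and $S$ as before.

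\begin{lemma}\label{lem:verify}
A candidate is the signature of $T$ if and only if $D\subseteq T$ and the following hold.
\begin{enumerate}[(a)]
\item For each $j$ with $0\le j<r$, more than $s$ holes have level congruent to $j$ modulo $s$.
\item A hole is in $X$ if and only if its level is congruent to $r$ modulo $s$.
\item If $f\in T\setminus S$ has both ends in $X$, then these ends are joined in $S$ by a path, possibly of length zero, whose edges all precede $f$.
\item Each $y\in Y\setminus S$ points to a lower level, and no $f\in T$ preceding $y$ leads from a member of the block of the tail of $y$ to a component of lower level than that member.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity follows from the definitions. Conversely, (a), (b) and $|X|\le s$ show that $r$ and $X$ are those of $T$. Condition (c) is the cycle criterion for a minimum spanning forest, so $S$ and the blocks are those of $T$. By (d), each edge of $Y\setminus S$ is a correctly directed parent edge. Hence $Y\subseteq Z$. As $D\subseteq T$, the triangle $\Delta$ is a cell of $T$, and by minimality $Y$ is its subtree. Finally, $\Delta$ is central by $(*)$.
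\end{proof}

For a fixed candidate, (b) tests one hole at a time. Conditions (c) and (d) test one diagonal at a time, given the levels of its ends. We now express the levels themselves, and condition (a), by local weights too.

A \emph{labeling} gives each hole a label $\ell\in[h]$ and a flag $\phi\in\{0,1\}$, and gives $K_0$ label $0$ and flag $0$. A diagonal \emph{accepts} the labeling if its ends have equal labels, or if their labels differ by one and the end with the larger label has flag $0$.

\begin{lemma}\label{lem:sign}
For every triangulation $T$ with level function $\lambda$, and every function $\Phi$ of the labels,
\[
\sum_{(\ell,\phi)\text{ accepted by all }f\in T}(-1)^{\sum_K\phi(K)}\,\Phi(\ell)=\Phi(\lambda).
\]
\end{lemma}
\begin{proof}
Fix labels $\ell$ that differ by at most one along each diagonal of $T$, so that $\ell\le\lambda$. A hole that has a neighbor with a smaller label must have flag $0$. Any other hole may have either flag, and the two choices cancel. So the sum over $\phi$ is $\Phi(\ell)$ if every hole has a neighbor with a smaller label, and $0$ otherwise. In the first case, following such neighbors leads from any $K$ to $K_0$ in $\ell(K)$ steps, so $\ell=\lambda$. Conversely, $\lambda$ falls under the first case.
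\end{proof}

Since Vandermonde matrices are invertible, we can compute in polynomial time integers $c_0\ne0$ and $c_1,\dots,c_{h+1}$ such that, for $m=0,\dots,h$, the sum $\sum_{t=1}^{h+1}c_tt^m$ equals $c_0$ if $m>s$ and $0$ otherwise. The indicator of (a) is therefore
\begin{equation}\label{eq:interp}
\sum_{t_0,\dots,t_{r-1}\in[h+1]}\ \Bigl(\prod_{j<r}\frac{c_{t_j}}{c_0}\Bigr)\prod_{K\text{ hole}}t_{\lambda(K)\bmod s},
\qquad\text{where }t_j:=1\text{ for }j\ge r.
\end{equation}

\paragraph{The Recursion}
The procedure $\mathtt{count}$ receives a colored instance. If $h\le1$, it applies Lemma~\ref{lem:base}. Otherwise it does the following for every candidate and every $(t_0,\dots,t_{r-1})\in[h+1]^r$, and returns the total.
\begin{enumerate}
\item Extend each color by a label and a flag, as in a labeling. For a hole $K$, multiply $u_K$ by $(-1)^{\phi}\,t_{\ell\bmod s}$, and by $0$ if (b) fails at $K$. Set the weight of a triangle to $0$ if one of its diagonal sides does not accept the labeling or fails (c) or (d). In these tests, labels are used in place of levels.
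\item For each assignment of extended colors to the components incident with $D$:
\begin{enumerate}[(i)]
\item Form a colored instance on each cell of $D$. Substitute the assigned colors into the triangle weights. A connected component of $\Gamma\cup D$ that contains a diagonal of $D$ gets one color, of weight $1$. The other components keep their extended colors and weights.
\item Call $\mathtt{count}$ on each cell. Multiply the results, the weights of the assigned colors, and $\prod_{j<r}c_{t_j}/c_0$. Add this product to the total.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:correct}
The procedure $\mathtt{count}$ returns the value of its input.
\end{lemma}
\begin{proof}
We use induction on $h$, noting that $(h+1)/2<h$ for $h\ge2$. A triangulation containing $D$ amounts to an independent choice of a triangulation in each cell. Each component not incident with $D$ lies inside exactly one cell. So, apart from the factor $\prod_{j<r}c_{t_j}/c_0$, Step~2 computes the value of the extended instance with the outer sum restricted to $T\supseteq D$.

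Fix a candidate, a triangulation $T\supseteq D$, and a coloring $\chi$ of the original instance. By Lemma~\ref{lem:sign}, summing over labels and flags multiplies the original weight of $(T,\chi)$ by $\prod_{K\text{ hole}}t_{\lambda(K)\bmod s}$ if (b)--(d) hold, and by $0$ otherwise. By~\eqref{eq:interp} and Lemma~\ref{lem:verify}, the weighted sum over $t_0,\dots,t_{r-1}$ turns this factor into $1$ if the candidate is the signature of $T$, and into $0$ otherwise. Since $T$ has exactly one signature, $(T,\chi)$ contributes its weight exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run $\mathtt{count}$ with one color per component and unit weights. By Lemma~\ref{lem:correct} it returns $\tr(\Omega)$.

An instance at depth $j$ has at most $1+(h-1)/2^j$ holes. So the depth is at most $1+\log_2h$, and an instance at depth $j$ that recurses has at most $2h/2^j$ holes. Its extended color sets have size at most $(2n)^{j+1}$, and at most $2|D|$ components are incident with $D$. Hence it makes $n^{O((j+1)\sqrt{h/2^j})}$ calls. The series $\sum_j(j+1)2^{-j/2}$ converges, so there are $n^{O(\sqrt h)}$ calls in total. A base case takes $n^{O(1+\log h)}$ time.

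Each level of the stack stores a candidate, a few loop variables and partial results. The weights of colors at depth $j$ have absolute value at most $(n+1)^j$, triangle weights are $0$ or $1$, and the partial sums of a call have the common denominator $c_0^s$. So all numbers have polynomially many bits, and the space is polynomial.

For minimization no colors are needed. If $h\ge2$, try each non-crossing set $D$ of at most $7s+3$ diagonals whose cells have at most $(h+1)/2$ holes, solve the cells recursively, and keep the best union. Lemma~\ref{lem:central}, applied to an optimal triangulation, shows that this is correct. If $h\le1$, use the recurrence of Lemma~\ref{lem:base} with minimum and addition.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We reduce from \pGT{} (see~\cite{Cygan}). An instance consists of nonempty sets $M_{a,b}\subseteq[N]^2$ for $a,b\in[k]$. A \emph{solution} is a choice of $x_1,\dots,x_k,y_1,\dots,y_k\in[N]$ with $(x_a,y_b)\in M_{a,b}$ for all $a,b$.

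\begin{theorem}\label{thm:reduction}
Given an instance of \pGT{}, let $h=6(2k+1)^2$.
\begin{enumerate}[(a)]
\item For every fixed $\gamma>0$, one can construct in polynomial time an integer $\theta$ and an $n$-vertex polygon $P$ with $h$ holes such that $\tr(P)\ge\theta$ if there is a solution, and $\tr(P)<\theta/4^{n^{1-\gamma}}$ otherwise.
\item The number of solutions can be computed in polynomial time with an oracle for \pCT{} on polygons with $h$ holes.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given a graph on $[N]$ with at least one edge, let $M_{a,a}=\{(v,v):v\in[N]\}$. For $a\ne b$, let $M_{a,b}$ be the set of ordered pairs of adjacent vertices. The number of solutions is $k!$ times the number of $k$-cliques. Detecting $k$-cliques is $W[1]$-hard~\cite{Cygan}, and counting them is $\#W[1]$-hard~\cite{FlumGrohe}. So Theorem~\ref{thm:reduction}(b) gives (i), and Theorem~\ref{thm:reduction}(a) gives (ii). The latter also gives (iii), since $h=O(k^2)$.
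\end{proof}

To prove Theorem~\ref{thm:reduction}, we first encode solutions as largest non-crossing subsets of a set of segments. We then turn the segments into a polygon.

\subsection{Selector Gadget}

A \emph{wall} is a horizontal segment of length $1/10$. We consider segments that start at distinct points of a wall, their \emph{feet}, leave it on the same side, and have vertical extent at least $1$. Each has a \emph{type} in $\{-2,-1,0,1,2\}$. Its horizontal displacement per unit of vertical distance from the wall differs from its type by at most $1/10$. Two such segments of different types either diverge or meet within vertical distance $1/8$ of the wall. This gives the following rule.

\begin{observation}\label{obs:cross}
Two segments of different types at a wall cross if and only if the one whose foot is further left has the larger type.
\end{observation}

Let $W\ge2$ be an integer. A \emph{selector} for the values $1,\dots,m$ has $g=mW+1$ parallel \emph{left guards} $L_1,\dots,L_g$ of type $-2$, and $g$ parallel \emph{right guards} $R_1,\dots,R_g$ of type $2$. From left to right, their feet appear in the order
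\[
R_1,\ L_1,\ R_2,\ L_2,\ \dots,\ R_g,\ L_g.
\]
The wall also carries \emph{choice segments} of types $-1$, $0$ and $1$, each with a value in $[m]$. The feet of those with value $t$ lie between the feet of $L_{tW}$ and $R_{tW+1}$, sorted by increasing type. Let
\[
\mathcal G_t=\{L_1,\dots,L_{tW},R_{tW+1},\dots,R_g\}.
\]

\begin{lemma}\label{lem:selector}
Let $I$ be a non-crossing set of segments of a selector.
\begin{enumerate}[(i)]
\item $I$ has at most $g$ guards. If it has choice segments with different values, it has at most $g-W$ guards.
\item If $I$ has a choice segment with value $t$, then all its guards belong to $\mathcal G_t$.
\end{enumerate}
Conversely, $\mathcal G_t$ together with any choice segments of value $t$ and pairwise different types is non-crossing.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:cross}, $R_i$ crosses $L_i$, which gives the bound $g$. A choice segment with value $t$ crosses $R_i$ for $i\le tW$ and $L_i$ for $i>tW$. This gives (ii), and also the rest of (i), since $|\mathcal G_t\cap\mathcal G_{t'}|\le g-W$ for $t\ne t'$. In the last statement the feet are sorted by type, and segments of equal type are parallel.
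\end{proof}

\subsection{Construction}

\paragraph{The Constraints}
We place a variable at each \emph{position} $(i,j)\in\{0,\dots,2k\}^2$.
\begin{itemize}
\item The \emph{main position} $(2a-1,2b-1)$ takes values in $M_{a,b}$.
\item For $a\in[k]$ and $b\in[k-1]$, position $(2a-1,2b)$ takes values in $[N]$. It must equal the first coordinate of both adjacent main positions.
\item For $a\in[k-1]$ and $b\in[k]$, position $(2a,2b-1)$ takes values in $[N]$. It must equal the second coordinate of both adjacent main positions.
\item Every other position has a single value, which is compatible with all values of its neighbors.
\end{itemize}
Satisfying assignments correspond bijectively to solutions, and we identify the two. Every $2\times2$ square of positions contains exactly one main position, whose value determines the other three.

\paragraph{The Layout}
We draw a graph $H$. Position $(i,j)$ gets a \emph{lower node} at $(4(i-j),\,8(i+j))$ and an \emph{upper node} $12$ units above it. Straight \emph{constraint edges} join the lower node of $(i,j)$ to the upper nodes of $(i,j)$, $(i-1,j)$ and $(i,j-1)$, where these exist. Their direction vectors are $(0,12)$, $(-4,4)$ and $(4,4)$. Both nodes of a position take the values of that position. The vertical edge requires equal values, and each slanted edge carries the constraint between its two positions. Finally, each node gets two pendant edges, leading to its \emph{anchors}. These are at offsets $(\pm2,1)$ from a lower node and $(\pm2,-1)$ from an upper node.

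The vertical edges on any one line have length $12$ and repeat with period $16$. All other edges lie in the squares $[4x,4x+4]\times[8y,8y+4]$ with $x,y\in\mathbb Z$. Such a square contains at most one constraint edge across it, from corner to corner, and at most one pendant edge on each side of that line. Hence $H$ is plane, and each vertex has distance more than $1/2$ from each edge not incident with it. The edges at a vertex all go up or all go down. Ignoring pendant edges, the bounded faces are hexagons, one for each $2\times2$ square of positions. The nodes on the unbounded face belong to positions with a coordinate $0$ or $2k$, so they have a single value.

\paragraph{The Segments}
Center a wall at each of the $6(2k+1)^2$ vertices of $H$. For each constraint edge and each pair of values that it allows, create a choice segment between the walls of its two nodes. Let $W$ be the total number of choice segments. At each node, number the values from $1$ and arrange the feet as in a selector. The guards are horizontal translates of the two pendant edges, and they end on the walls of the anchors. Let $\cS$ be the set of all guards and choice segments.

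We call the lower nodes of main positions \emph{main nodes}. For each main node $v$ and each of its values $t$, we add a segment parallel to the left guards, called the \emph{tuner} $(v,t)$. Its foot lies between the feet of $R_{tW}$ and $L_{tW}$. Its other end, its \emph{target}, lies on the wall of the left anchor. Tuners do not belong to $\cS$.

We space the feet so that the endpoints on each wall have distance at least $\sigma$ from each other and from the ends of the wall, where $1/\sigma$ is a polynomially bounded integer.

Each segment stays within distance $1/20$ of its edge of $H$. So two segments can cross only if they share a wall. Whether they cross depends only on the order of their endpoints on the shared walls. For different edges of $H$ this is Observation~\ref{obs:cross}. Two segments along the same edge cross exactly when their orders on the two walls differ.

Let $\kappa$ be the number of constraint edges plus the sum of the numbers $g$ over all selectors.

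\begin{lemma}\label{lem:segments}
Every non-crossing subset of $\cS$ has size at most $\kappa$. Those of size $\kappa$ correspond bijectively to solutions. The set $I_x$ for a solution $x$ consists of $\mathcal G_{x_v}$ at each node $v$, and of the choice segments that agree with $x$ at both ends.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:selector}, $I_x$ is non-crossing, and it has size $\kappa$. Let $I$ be any non-crossing set. If $I$ has choice segments with different values at some node, it loses $W$ guards there. As there are only $W$ choice segments, $|I|<\kappa$. Otherwise $I$ has at most one choice segment per constraint edge, so $|I|\le\kappa$. In case of equality it has one for each edge, and these define a solution $x$. Then $I=I_x$ by Lemma~\ref{lem:selector}(ii).
\end{proof}

\paragraph{The Polygon}
Thicken each wall to a rectangle of height $1/10$, on the side away from its segments. The \emph{base polygon} $P_0$ is a large rectangle with these rectangles as holes. Put $\delta=\sigma/100$ and $\eps=\sigma\delta/100$. Each target is a vertex of $P_0$. Every other endpoint of a segment is the midpoint of an edge of $P_0$ of length $2\eps$, called a \emph{mouth}. Let $n_0$ be the number of vertices of $P_0$.

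We obtain $P$ by cutting a \emph{pocket} into the hole behind each mouth. For the end $p$ of a segment $pp'$, let $(\xi,\tau)$ denote the point $p+\tau(p'-p)+(\xi,0)$. In these coordinates the mouth has the vertices $(\pm\eps,0)$. A pocket of \emph{size} $q\ge1$ replaces the mouth by the path through the \emph{chain} $z_0,\dots,z_q$, where
\[
z_j=\Bigl(\eps\bigl(\tfrac jq-\tfrac12\bigr),\ -\delta+\tfrac\delta2\cdot\tfrac jq\bigl(1-\tfrac jq\bigr)\Bigr).
\]
The chain bulges towards the mouth. A pocket stays within horizontal distance $\sigma/10$ of $p$ and has depth at most $12\delta$. So the pockets are disjoint and fit into the rectangles, and $P$ has $6(2k+1)^2$ holes.

All pockets of segments in $\cS$ have the same size $q$. The pocket of tuner $(v,t)$ has size $q_{v,t}\le q$. We choose the sizes later. Note that $P_0$ does not depend on them.

The \emph{tube} of a segment in $\cS$ consists of its two pockets and the parallelogram between its mouths. The tube of a tuner consists of its pocket and the triangle between its mouth and its target. The \emph{far vertices} of a pocket are the vertices at the other end of its tube: the other mouth and chain vertices, or the target. A diagonal from a chain vertex to a far vertex is \emph{long}. A long diagonal between two chains is a \emph{bridge}.

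\begin{lemma}\label{lem:visible}
\begin{enumerate}[(i)]
\item A chain vertex is joined by an edge or diagonal of $P$ to its neighbors on the chain, its two mouth vertices, its far vertices, and no other vertex. These diagonals lie in its tube.
\item If two segments cross, then every long diagonal of one crosses every long diagonal of the other. If they do not cross, their tubes are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain lies in $|\xi|\le\eps/2$ and $\tau\le-7\delta/8$, and its edges have $|d\tau/d\xi|\le\delta/(2\eps)$. So within $|\xi|\le\eps$, the line through any chain edge stays in $\tau\le-\delta/8$. Thus the mouth vertices and far vertices see the whole chain within the tube. The segment between two non-consecutive chain vertices passes through the hole.

Any other diagonal at a chain vertex passes through the mouth, and hence has $|d\xi/d\tau|<2\eps/\delta=\sigma/50$. For $0\le\tau\le1$ it therefore satisfies $|\xi|<\sigma/2$. It meets no vertex before the opposite wall, and there it is too far from the mouths and targets of other segments. So it ends at a far vertex. This proves (i).

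For (ii), moving the endpoints of segments along their walls by at most $\eps$ preserves their order, and hence all crossings and non-crossings. The part of a long diagonal between the walls is such a moved segment, and the part of a tube between the walls is a union of such segments.
\end{proof}

\subsection{Correctness}

A segment of $\cS$ is \emph{active} in a triangulation of $P$ if the triangulation contains one of its bridges. By Lemma~\ref{lem:visible}(ii), the active segments are non-crossing.

The tubes of segments in $\cS$ are affine images of each other. So they all have the same number $\alpha$ of triangulations that contain a bridge. We can compute $\alpha$ in polynomial time with Lemma~\ref{lem:base}, by counting once with and once without bridges. The region between the two chains can be triangulated by bridges in $\binom{2q}q$ ways, so $\alpha\ge2^q$.

For a non-crossing set $I\subseteq\cS$, let $\mu(I)$ be the number of ways to triangulate the part of $P$ outside the tubes of $I$ without using a bridge.

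\begin{lemma}\label{lem:digits}
With $I$ ranging over the non-crossing subsets of $\cS$,
\[
\tr(P)=\sum_I\alpha^{|I|}\mu(I)
\qquad\text{and}\qquad
\sum_I\mu(I)\le U:=2^{n_0^2}(q+2)^{4n_0}.
\]
\end{lemma}
\begin{proof}
Let a triangulation $T$ contain a bridge $f$, and let $e$ be one of the two sides of its tube that run from mouth to mouth. A diagonal of $T$ that crosses $e$ enters the part of the tube between $e$ and $f$. It cannot leave that part, so it ends at a chain vertex, contrary to Lemma~\ref{lem:visible}(i). By maximality, $e\in T$. So each active tube is triangulated independently of the rest of $P$, which gives the equality.

If a vertex of $P_0$ is joined to $z_i$ and $z_j$ on one chain, then it is joined to all chain vertices between them, because the region so enclosed has no other diagonals. Thus a triangulation counted by $\mu(I)$ is determined by its diagonals between vertices of $P_0$, together with one interval, possibly empty, for each chain and each vertex of $P_0$ that sees it. There are at most $2^{n_0^2}$ choices for $I$ and these diagonals together. There are at most $n_0/2$ chains, each seen by at most four vertices of $P_0$, and at most $(q+2)^2$ choices for an interval.
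\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(a)]
Give the tuner pockets size $1$ and let $\theta=\alpha^\kappa$. For a solution $x$ we have $\mu(I_x)\ge1$: since $I_x$ is a largest non-crossing set, no bridge lies outside its tubes. So $\tr(P)\ge\theta$. If there is no solution, Lemmas~\ref{lem:segments} and~\ref{lem:digits} give $\tr(P)\le\alpha^{\kappa-1}U\le\theta U/2^q$. The polygon has $n\le n_0(q+2)$ vertices. Take $q=n_0^c$ for a sufficiently large constant $c=c(\gamma)$. Then
\[
q-\log_2U=q-n_0^2-4n_0\log_2(q+2)>2n^{1-\gamma}.\qedhere
\]
\end{proof}

For exact counting we need the value of $\mu(I_x)$. In the next lemma, $v$ ranges over the main nodes and $t$ over the values of $v$.

\begin{lemma}\label{lem:product}
One can compute in polynomial time positive integers $b_0$, $b_v(t)$, $A_{v,t}$ and $B_{v,t}$, independent of the pocket sizes, such that every solution $x$ satisfies
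\[
\mu(I_x)=\Lambda\prod_v\Bigl(b_v(x_v)\prod_{t\le x_v}\rho_{v,t}\Bigr),
\]
where
\[
\Lambda=b_0\,(q+1)^{2(|\cS|-\kappa)}\prod_{v,t}(q_{v,t}+1)
\qquad\text{and}\qquad
\rho_{v,t}=1+\frac{B_{v,t}\,(q_{v,t}+2)}{2A_{v,t}}.
\]
\end{lemma}
\begin{proof}
We first count in $P_0$ and then add the pockets.

\emph{The base polygon.} The holes of $P_0$ and the parallelograms of $I_x$ form a thickened copy of $H$, in which each pendant edge is replaced by a nonempty bundle of parallel edges. So the rest of $P_0$ consists of one \emph{strip} between any two consecutive guards of a bundle, and one region for each face of $H$. The strips at a node depend only on the value of that node. The region of a face depends only on the values of the nodes on that face.

The region of the unbounded face and the strips at single-valued nodes are therefore the same for all $x$. Let $b_0$ be the product of their numbers of triangulations. Assign each bounded face to the main node of its $2\times2$ square, and each remaining node to a main node that determines its value. Let $b_v(t)$ be the product of the numbers of triangulations of the regions and strips assigned to $v$, when $v$ has value $t$. All these pieces have at most one hole, so Lemma~\ref{lem:base} computes the numbers. The part of $P_0$ outside the parallelograms has $b_0\prod_vb_v(x_v)$ triangulations.

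\emph{Blocked pockets.} Suppose that a segment is crossed by a member of $I_x$. By Lemma~\ref{lem:visible}, none of its long diagonals can be used. Then nothing crosses its mouths, so they belong to the triangulation. A pocket of size $q'$ has $q'+1$ triangulations, one for each apex of the triangle on its mouth. This case applies to every segment of $\cS\setminus I_x$, because $I_x$ is a largest non-crossing set. It also applies to tuner $(v,t)$ if $t>x_v$, because then $R_{tW}\in I_x$ crosses it.

\emph{Open tuners.} If $t\le x_v$, tuner $(v,t)$ runs through the strip between $L_{tW-1}$ and $L_{tW}$, and it is the only tuner that does. Let $m,m'$ be its mouth vertices, with $m$ next to $z_0$. Let $y$ be its target and $q'=q_{v,t}$. Let $A_{v,t}$ be the number of triangulations of the strip in $P_0$, and let $B_{v,t}\ge1$ be the number of those that contain the triangle $mm'y$. Both are computed by Lemma~\ref{lem:base}.

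Now attach the tuner's pocket to the strip. If $y$ is joined to no chain vertex, then $mm'$ is used, and there are $(q'+1)A_{v,t}$ triangulations. Otherwise $y$ is joined to an interval $z_i,\dots,z_j$. By Lemma~\ref{lem:visible}(i), the triangles beyond $yz_i$ and $yz_j$ have third corners $m$ and $m'$. So $my$ and $m'y$ are used, and the interval determines the triangulation of the tube. This gives $\binom{q'+2}2B_{v,t}$ triangulations. The total is $A_{v,t}(q'+1)\rho_{v,t}$, and the factor $A_{v,t}$ is already counted in the base polygon.

Multiplying all factors gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(b)]
Call an odd prime $p$ \emph{good} if it divides none of the numbers $b_v(t)$, $A_{v,t}$, $B_{v,t}$. Fix a good prime and put $b_v(0)=1$. Modulo $p$, the number $\rho_{v,t}$ is a non-constant affine function of $q_{v,t}$. So we can choose $q_{v,t}\in[p]$ with
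\[
\rho_{v,t}\equiv b_v(t-1)/b_v(t)\pmod p.
\]
The products in Lemma~\ref{lem:product} then telescope. For each solution $x$, the rational number $\mu(I_x)/\Lambda$ has denominator prime to $p$ and is congruent to $1$.

Choose $q\ge p$, polynomial in $n_0$ and $p$, such that $U<2^q\le\alpha$. Ask the oracle for $\tr(P)$. By Lemmas~\ref{lem:segments} and~\ref{lem:digits},
\[
\bigl\lfloor\tr(P)/\alpha^\kappa\bigr\rfloor=\sum_{x\text{ solution}}\mu(I_x).
\]
Dividing by $\Lambda$ over the rationals and then reducing modulo $p$ gives the number of solutions modulo $p$.

The numbers $b_v(t)$, $A_{v,t}$, $B_{v,t}$ do not depend on $p$, and they have polynomially many bits in total. So only polynomially many primes are not good, and the first $2k\lceil\log_2N\rceil+1$ good primes are polynomially bounded. Their product exceeds $N^{2k}$, which bounds the number of solutions. The Chinese remainder theorem recovers that number.
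\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that the triangulations of a polygon with $h$ holes can be counted in $n^{O(\sqrt h)}$ time and polynomial space, and that the problem is not fixed-parameter tractable in $h$ unless $\mathrm{FPT}=\#W[1]$. In both proofs a hole behaves like a single vertex of a planar graph that carries $O(\log n)$ bits of information.

Two questions remain. First, Theorem~\ref{thm:upper} covers minimum-weight triangulation, but Theorem~\ref{thm:lower} concerns only counting. Is minimizing the total Euclidean length fixed-parameter tractable in the number of holes? Second, our reduction depends on pockets that restrict visibility. Does \pCT{} remain hard if the outer boundary and all holes are convex?

\end{document}
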